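\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{ddd}[prop]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Af}{{\mathcal A}_{\rm fin}}
\newcommand{\gl}{{\mathfrak g}}
\newcommand{\tl}{{\mathfrak t}}
\newcommand{\zl}{{\mathfrak z}}
\newcommand{\ten}{\otimes}
\newcommand{\kk}{{\bf k}}
\newcommand{\ve}{\varepsilon}

\title{Isotropy and freeness for actions of compact Lie groups on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

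\begin{document}

\begin{abstract}
We determine the isotropy that prevents an action of a compact Lie group on a unital $C^*$-algebra from being free. The action becomes saturated after tensoring with a matrix algebra if and only if no nontrivial one-parameter subgroup has a ground state. Some tensor power of it is saturated if and only if, in addition, no nontrivial group element acts trivially on a nonzero quotient. For asymptotically abelian actions these two conditions characterize saturation itself. It follows that a faithful asymptotically abelian action on a simple $C^*$-algebra has a simple fixed point algebra exactly when it has no ground states.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative principal bundles are modelled by saturated actions of a compact group $G$ on a $C^*$-algebra $\A$. This notion goes back to Rieffel, see \cite{ph}. Wahl \cite{w} proved that for compact Lie groups it agrees with Ellwood's notion of a principal action \cite{e}, and she developed the index theory of such actions in analogy with that of vertical operators on a principal bundle. The equivalence was later extended to compact quantum groups \cite{dy}, \cite{bdh}.

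All of these conditions are global. For a space there is also a local one: the action is free if no point has a nontrivial stabilizer. This is how freeness is checked in practice, and it reduces the question to cyclic subgroups. For $C^*$-algebras there is Rieffel's criterion for abelian groups \cite[Th.~7.1.15]{ph}, which is applied in \cite{w} to tori and graph algebras, and there are explicit criteria for gauge actions on Cuntz--Pimsner algebras \cite{ch}. For nonabelian groups the general criteria known to us involve the spectral subspaces of all irreducible representations. The aim of this paper is to find the noncommutative counterpart of a point with nontrivial stabilizer, for every compact Lie group and every unital $C^*$-algebra.

There turn out to be two counterparts. One is a ground state of a flow $t\mapsto\alpha_{\exp t\xi}$, where $\xi\ne0$ lies in the Lie algebra. The other is a nonzero quotient of $\A$ on which some $g\neq e$ acts trivially. We say that $\alpha$ has no isotropy if neither exists. Each of the two conditions concerns a single automorphism or flow. Our results are as follows.

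In \S\ref{hm} we prove that \emph{$\End V\ten\A$ is saturated for some finite dimensional representation $V$ if and only if there are no ground states}. This resembles the Hilbert--Mumford criterion of invariant theory. It reduces the question to a maximal torus. It also identifies the actions for which the invariant Dirac operator of \cite{w} has a uniform eigenvalue bound of the kind found by Vafa and Witten \cite{vw}.

The main result is proven in \S\ref{powers}: \emph{some tensor power $\A^{\ten n}$ is saturated if and only if $\alpha$ has no isotropy}. An action on a space $X$ is free if and only if the diagonal action on $X^n$ is free, so this extends the classical statement. We do not obtain a criterion for saturation of $\alpha$ itself in this generality. In fact there is none in terms of subgroups: every compact Lie group of positive dimension has an action that is not saturated, although its restriction to each proper closed subgroup is (\S\ref{nodetect}).

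No stabilization is needed for asymptotically abelian actions (\S\ref{asab}). This class contains the actions on commutative algebras, infinite tensor powers, and gauge actions commuting with asymptotically abelian translations. Here absence of isotropy is equivalent to saturation, and also to all ideals of the crossed product coming from $\A$. In particular, \emph{for a faithful asymptotically abelian action on a simple $C^*$-algebra, the fixed point algebra is simple if and only if there are no ground states}. Simplicity of crossed products was characterized through the strong Connes spectrum by Kishimoto \cite{k} for abelian groups and by Gootman, Lazar and Peligrad \cite{glp} for compact groups, and actions with simple fixed point algebra were studied recently by Izumi \cite{i}. Our criterion replaces the spectrum by a condition on flows. In \S\ref{kth} we show how ground states are constrained by equivariant $K$-theory.

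Several ideas used in the proofs are classical. Ground states are obtained as limits of vectors of minimal energy, as in the work of Powers and Sakai \cite{ps}; here the Casimir operator takes the place of the Hamiltonian. The reduction to product states is the de Finetti argument of Hulanicki--Phelps \cite{hp} and St{\o}rmer \cite{st}, with an additional tensor factor as in \cite{flv}. That the stabilizer of a state may have a one-sided spectrum was observed by Araki, Haag, Kastler and Takesaki in their theory of the chemical potential \cite{ahkt}. Translation invariant function algebras on compact groups, which appear in \S\ref{powers}, were studied by Wolf \cite{wo}.

\section{Covariant representations and saturated actions}

In this section we fix notation and collect some facts about crossed products. A general reference is \cite[Ch.~7]{ped}.

Throughout, $G$ is a compact Lie group, not necessarily connected, and $\alpha$ is a continuous action of $G$ on a nonzero unital $C^*$-algebra $\A$. Homomorphisms and representations of unital algebras are unital, and Hilbert spaces are nonzero. Scalar products are linear in the second variable.

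We write $\A^\alpha$ for the fixed point algebra and $\Af$ for the dense $*$-subalgebra of elements whose orbit spans a finite dimensional space. The crossed product $\A\times_\alpha G$ contains the group $C^*$-algebra. Hence it contains the isotypic projection $p_W$ of each irreducible representation $W$. The projection of the trivial representation is denoted by $p$.

\begin{ddd}
The action $\alpha$ is saturated if the functions $g\mapsto a\alpha_g(b)$, $a,b\in\A$, span a dense subspace of $\A\times_\alpha G$. It is stably saturated if there is a finite dimensional unitary representation $V$ of $G$ such that the action $\Ad\ten\alpha$ on $\End V\ten\A$ is saturated.
\end{ddd}

Let $L\subset G$ be a closed subgroup and let $(\pi_0,U_0)$ be a covariant representation of $(\A,L)$. The induced covariant representation of $(\A,G)$ acts on the $L^2$-functions $f$ on $G$ with $f(gl)=U_0(l)^{-1}f(g)$. The group acts by left translation, and
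$$(\pi(a)f)(g)=\pi_0(\alpha_{g^{-1}}(a))f(g)\ .$$
By Frobenius reciprocity it contains an irreducible representation $W$ if and only if $W|_L$ and $U_0$ have a common constituent.

\begin{prop}\label{basic}
\begin{enumerate}
\item The action $\alpha$ is saturated if and only if every covariant representation has a nonzero invariant vector.
\item It is stably saturated if and only if there is a finite set $F$ of irreducible representations such that every covariant representation contains a member of $F$.
\item If $\alpha$ is saturated, then so is its restriction to any closed subgroup, and so is the action on $\B$ whenever there is an equivariant homomorphism $\A\to\B$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $g\mapsto a\alpha_g(b)$ is the element $apb$. The closed span of these elements is the ideal generated by $p$. This ideal is proper if and only if some nonzero representation annihilates $p$, which gives (1).

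A representation of $\End V\ten\A$ has the form ${\rm id}\ten\pi$ on $V\ten\Hi$. If $U'$ makes it covariant, then $(V_g^{-1}\ten1)U'_g$ commutes with $\End V$. Thus $U'=V\ten U$ for a covariant representation $(\pi,U)$ of $\A$. There is an invariant vector in $V\ten\Hi$ if and only if $U$ contains a constituent of $V^*$. This gives (2).

Assertion (3) follows from (1), using induction for the first part.
\end{proof}

Two further facts will be needed in \S\ref{asab}. The first is the theorem that saturated actions are principal, \cite[\S 9]{w}, \cite{dy}: if $\alpha$ is saturated, then the functions $g\mapsto a\alpha_g(b)$ span a dense subspace of $C(G,\A)$ for the supremum norm.

The second is that \emph{$J\cap C(G,\A)$ is dense in $J$ for every closed ideal $J$ of $\A\times_\alpha G$}. To see this, let $u,u'\in C(G)$ and $x\in C(G,\A)$. In the regular representation on the Hilbert module $L^2(G,\A)$, each value of the convolution product $uxu'$ is a matrix coefficient of $x$ between vectors of norms $\|u\|_2$ and $\|u'\|_2$. Hence $\|uxu'\|_\infty\le\|u\|_2\|x\|\|u'\|_2$. It follows that $uxu'\in C(G,\A)$ for all $x\in\A\times_\alpha G$. Now let $u=u'$ run through an approximate unit.

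\section{Ground states and isotropy}

Let $\gl$ be the Lie algebra of $G$, with an $\Ad$-invariant scalar product. Fix a maximal torus $T$ with Lie algebra $\tl$ and a closed Weyl chamber $\tl_+$. We consider weights as elements of $\tl$, so that $X\in\tl$ acts on a vector of weight $\mu$ by $i\langle\mu,X\rangle$.

For $\xi\in\gl$ and $a\in\Af$ put
$$D_\xi a=-i\,\frac{d}{dt}\Big|_{t=0}\alpha_{\exp t\xi}(a)\ .$$
The operator $D_\xi$ is diagonalizable on $\Af$ and has real eigenvalues. An eigenvector with negative eigenvalue will be called \emph{lowering} for $\xi$.

A state $\varphi$ is a \emph{ground state} for $\xi$ if $\varphi(a^*D_\xi a)\ge0$ for all $a\in\Af$. Since $\Af$ is a core for the generator of the flow, this is the usual notion. By \cite[Prop.~5.3.19]{br} it is equivalent to the following: $\varphi$ is invariant under the flow, and the canonical unitary group $e^{itH}$ on its GNS space satisfies $H\ge0$. In this case every lowering element annihilates the kernel of $H$.

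\begin{ddd}
Let $\Gamma(\A)$ be the set of those $\xi\in\gl$ that have a ground state. Let $\Fix(\A)$ be the set of those $g\in G$ for which the elements $\alpha_g(a)-a$, $a\in\A$, generate a proper ideal. The action has no isotropy if $\Gamma(\A)=\{0\}$ and $\Fix(\A)=\{e\}$.
\end{ddd}

The set $\Gamma(\A)$ is an $\Ad$-invariant cone. Restrictions and products of ground states are ground states. Hence for the diagonal action on any $C^*$-tensor product we have
\begin{align}\label{tens}
\Gamma(\A\ten\B)=\Gamma(\A)\cap\Gamma(\B)\ .
\end{align}

If $g\in\Fix(\A)$, then the closed subgroup generated by $g$ acts trivially on a nonzero quotient of $\A$. Thus the condition $\Fix(\A)=\{e\}$ needs to be checked only on elements of prime order. It holds automatically if $\A$ is simple and $\alpha$ is faithful.

\begin{prop}\label{halfspace}
Let $\xi\in\Gamma(\A)\cap\tl$ and let $\lambda$ be a weight of $T$. There is a covariant representation of $(\A,T)$ in which $\lambda$ occurs and all of whose weights $\mu$ satisfy $\langle\mu,\xi\rangle\ge\langle\lambda,\xi\rangle$.
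\end{prop}

\begin{proof}
The ground states for $\xi$ form a compact convex $T$-invariant set, so there is a $T$-invariant one. In its GNS representation the weight $0$ occurs, and all weights satisfy $\langle\mu,\xi\rangle\ge0$. Multiply the representation of $T$ by the character $\lambda$.
\end{proof}

\section{A Hilbert--Mumford criterion}\label{hm}

Let $X_1,\dots,X_d$ be an orthonormal basis of $\gl$. For a covariant representation $(\pi,U)$ put $P_j=-i\,dU(X_j)$ and $\Delta=\sum_jP_j^2$. On an irreducible representation of the identity component with highest weight $\lambda$, the Casimir operator $\Delta$ acts by $|\lambda|^2+2\langle\lambda,\rho\rangle$. Here $\rho$ is half the sum of the positive roots. Only finitely many irreducible representations of $G$ have Casimir eigenvalue below a given bound.

We call $\lambda\in\tl_+$ a \emph{lowest type} of $(\pi,U)$ if it is the highest weight of a constituent on which $\Delta$ takes its smallest eigenvalue.

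\begin{prop}\label{limit}
Let $\lambda_k$ be lowest types of covariant representations $(\pi_k,U_k)$. If $|\lambda_k|\to\infty$ and $\lambda_k/|\lambda_k|\to\xi$, then $\xi\in\Gamma(\A)$.
\end{prop}

\begin{proof}
First consider one covariant representation with lowest type $\lambda$. We drop $\pi$ from the notation. Let $\eta$ be a unit highest weight vector of weight $\lambda$, and let $c=|\lambda|^2+2\langle\lambda,\rho\rangle$. Then $\Delta\ge c$ and $\Delta\eta=c\eta$.

The functional $X\mapsto\langle\eta,-i\,dU(X)\eta\rangle$ on $\gl$ is $\Ad(T)$-invariant, so it vanishes on $\tl^\perp$. Hence $\langle\eta,P_j\eta\rangle=\langle\lambda,X_j\rangle$, and
\begin{align}\label{variance}
\sum_j\|P_j\eta-\langle\lambda,X_j\rangle\eta\|^2=c-|\lambda|^2=2\langle\lambda,\rho\rangle\ .
\end{align}
For $a\in\Af$ we have $[P_j,a]=D_{X_j}a$. Therefore
$$(\Delta-c)a\eta=[\Delta,a]\eta=2\sum_j(D_{X_j}a)P_j\eta+\sum_j(D_{X_j}^2a)\eta\ .$$
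Together with (\ref{variance}) this gives
$$\big|\langle a\eta,(\Delta-c)a\eta\rangle-2\langle\eta,a^*(D_\lambda a)\eta\rangle\big|\le C_a(1+|\lambda|^{1/2})\ ,$$
where $C_a$ does not depend on the representation. The first scalar product is nonnegative.

Apply this to $(\pi_k,U_k)$ and divide by $|\lambda_k|$. Any weak$^*$ cluster point $\varphi$ of the vector states of the $\eta_k$ then satisfies $\varphi(a^*D_\xi a)\ge0$ for all $a\in\Af$.
\end{proof}

Let $\sum_jc(X_j)X_j+\omega$ be an invariant Dirac operator on $G$, as in \cite[\S5]{w}. Here $c$ is the Clifford action on a finite dimensional hermitian module $E$, and $\omega\in\End E$ is selfadjoint. A unitary representation $U$ of $G$ yields the selfadjoint operator
$${\mathcal D}_U=\sum_jc(X_j)\ten dU(X_j)+\omega\ten1\ .$$

\begin{thm}\label{hmthm}
The following are equivalent:
\begin{enumerate}
\item The action $\alpha$ is stably saturated.
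\item $\Gamma(\A)=\{0\}$.
\item The restriction of $\alpha$ to $T$ is stably saturated.
\item There is $R>0$ such that ${\mathcal D}_U$ has an eigenvalue in $[-R,R]$ for every covariant representation $(\pi,U)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) fails. By Prop.~\ref{basic} there is for each $k$ a covariant representation with $\Delta\ge k$. The lowest types of these representations tend to infinity. After passing to a subsequence, Prop.~\ref{limit} gives a unit vector in $\Gamma(\A)$. So (2) fails.

Suppose that (2) fails. By $\Ad$-invariance there is $0\ne\xi\in\Gamma(\A)\cap\tl$. Let $F$ be a finite set of irreducible representations. Choose a weight $\lambda$ such that $\langle\lambda,\xi\rangle>\langle\mu,\xi\rangle$ for all weights $\mu$ of members of $F$. The representation induced from the one in Prop.~\ref{halfspace} contains no member of $F$. So (1) fails.

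Since $\Gamma(\A)=\{0\}$ if and only if $\Gamma(\A)\cap\tl=\{0\}$, the same equivalence applied to $T$ shows that (2) and (3) are equivalent.

The operator ${\mathcal D}_U$ is a direct sum of matrices ${\mathcal D}_W$, where $W$ runs through the constituents of $U$. The Dirac operator on $G$ has compact resolvent, and $L^2(G)$ contains every $W$. Hence for each $R$ only finitely many ${\mathcal D}_W$ have an eigenvalue in $[-R,R]$. Now Prop.~\ref{basic}(2) shows that (1) and (4) are equivalent.
\end{proof}

Under these conditions $\A\times_\alpha G$ is Morita equivalent to a unital algebra $(\End V\ten\A)^G$. The index of \cite{w} then takes its values in the $K$-theory of this algebra, which plays the role of the base of the bundle.

If there are ground states, they describe the lowest types at infinity:

\begin{prop}
Let $G$ be connected. Then $\Gamma(\A)\cap\tl_+$ is the set of all limits $\lim t_k\kappa_k$, where $t_k>0$, $t_k\to0$, and each $\kappa_k$ is a lowest type of some covariant representation.
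\end{prop}

\begin{proof}
One inclusion is Prop.~\ref{limit}. For the other let $0\neq\xi\in\Gamma(\A)\cap\tl_+$, and choose dominant weights $\lambda_k=k\xi+O(1)$. Induce the representation of Prop.~\ref{halfspace} for $\lambda=\lambda_k$ to $G$, and let $\kappa_k$ be a lowest type of the result.

The irreducible representation with highest weight $\lambda_k$ occurs in it. Hence $|\kappa_k+\rho|\le|\lambda_k+\rho|$, and $|\kappa_k|\le k|\xi|+O(1)$. On the other hand, the representation with highest weight $\kappa_k$ has a weight $\mu$ with $\langle\mu,\xi\rangle\ge\langle\lambda_k,\xi\rangle$. Since $\xi$ is dominant, $\langle\kappa_k,\xi\rangle\ge k|\xi|^2-O(1)$. The two inequalities imply $\kappa_k/k\to\xi$.
\end{proof}

\section{Freeness of tensor powers}\label{powers}

We write $\A^{\ten n}$ for the maximal tensor power of $\A$ and $\Cc$ for the inductive limit of these algebras. The diagonal actions are again denoted by $\alpha$. Let $\Cc_0\subset\Cc$ be the union of the algebraic tensor powers of $\Af$.

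Fix a state $\varphi$ of $\A$ and let $\Phi=\varphi\ten\varphi\ten\cdots$ be the product state on $\Cc$. The stabilizer $L=\{g\in G~|~\varphi\circ\alpha_g=\varphi\}$ is a closed subgroup. It acts unitarily on the GNS spaces of $\varphi$ and of $\Phi$. Let $\Sigma$ be the set of irreducible representations of $L$ that occur in the GNS space of $\Phi$. These are the constituents of the tensor powers of the GNS space of $\varphi$. So $\Sigma$ contains the trivial representation and is closed under taking constituents of tensor products.

\begin{prop}\label{semigroup}
If $\alpha$ has no isotropy, then $\Sigma$ contains every irreducible representation of $L$.
\end{prop}

\begin{proof}
Suppose that $l\in L$ acts trivially in all members of $\Sigma$. Then the GNS representation of $\varphi$ satisfies $\pi_\varphi\circ\alpha_l=\pi_\varphi$. Hence $l\in\Fix(\A)$ and $l=e$. Thus the matrix coefficients of $\Sigma$ span a unital algebra that separates the points of $L$. By the Stone--Weierstrass theorem and Schur orthogonality it is enough to show that $\Sigma$ is closed under duals.

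Let $\zl$ be the Lie algebra of the centre of $L$. It consists of the $\Ad(L)$-invariant vectors in the Lie algebra of $L$. For $V\in\Sigma$ the character $\det V$ belongs to $\Sigma$. Write its differential on $\zl$ as $i\,d_V$. The functionals $d_V$ lie in the weight lattice of the torus $\exp\zl$. By Schur's lemma $\xi\in\zl$ acts on $V$ by the scalar $i\,d_V(\xi)/\dim V$.

We claim that the convex cone generated by the $d_V$ is all of $\zl^*$. Otherwise it lies in a closed half space, so there is $0\ne\xi\in\zl$ with $d_V(\xi)\ge0$ for all $V\in\Sigma$. The generator of $\exp t\xi$ on the GNS space of $\varphi$ is then positive, and $\varphi$ is a ground state for $\xi$. This is excluded.

Let $V\in\Sigma$. By the claim and Carath\'eodory's theorem, $-d_V$ is a nonnegative combination of linearly independent elements $d_{V_1},\dots,d_{V_r}$. The coefficients are rational, because all these functionals lie in a lattice. Hence there are integers $m\ge1$ and $m_j\ge0$ such that the differential of
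$$\chi=(\det V)^m\prod_j(\det V_j)^{m_j}$$
vanishes on $\zl$. The differential of a character is $\Ad(L)$-invariant, so by averaging it vanishes on the whole Lie algebra. Since $L$ has finitely many components, $\chi$ has finite order.

Thus $(\det V)^{-1}$ is a product of characters in $\Sigma$. It follows that $V^*\cong\Lambda^{\dim V-1}V\ten(\det V)^{-1}$ belongs to $\Sigma$.
\end{proof}

The next proposition passes from the stabilizer to the whole group.

\begin{prop}\label{multiplet}
Assume that $\alpha$ has no isotropy. Let $W$ be an irreducible representation of $G$ and $0\ne w\in W$. Then there is an equivariant linear map $f:W\to\Cc$ with $\Phi(f(w)^*f(w))>0$.
\end{prop}

\begin{proof}
Let $\Sc$ be the linear span of the functions
$$g\mapsto\Phi(b\,\alpha_g(c)),\qquad b,c\in\Cc_0\ .$$
It is contained in the algebra $\Oc(G)$ of matrix coefficients and is invariant under right translations. It is a unital algebra, since the product of two such functions is obtained by placing the two pairs $(b,c)$ in disjoint sets of tensor factors. We show that $\Sc=\Oc(G)$.

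The functions $g\mapsto\varphi(\alpha_g(a))$, $a\in\Af$, form a selfadjoint subspace of $\Sc$. They are constant on the cosets $Lg$ and separate these cosets. Hence the closure $\overline\Sc$ contains $C(L\backslash G)$.

The image of $\Cc_0$ in the GNS space of $\Phi$ is a dense invariant subspace of $L$-finite vectors. Therefore it contains a copy of each member of $\Sigma$. By Prop.~\ref{semigroup} the restrictions of $\Sc$ to $L$ are dense in $C(L)$. By right invariance the restrictions to any coset $Lg$ are dense in $C(Lg)$.

A given function in $C(G)$ can thus be approximated by an element of $\Sc$ on each coset, and so on the preimage of a neighbourhood of that coset in $L\backslash G$. Gluing these approximations with a partition of unity in $C(L\backslash G)\subset\overline\Sc$ shows that $\overline\Sc=C(G)$. The isotypic projections for right translation are continuous, have finite rank and preserve $\Sc$. Hence $\Sc=\Oc(G)$.

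Let $G$ act on the second factor of the algebraic tensor product $\Cc_0\odot\Cc_0$. We have shown that
$$\Cc_0\odot\Cc_0\to\Oc(G),\qquad b\ten c\mapsto\big(g\mapsto\Phi(b\,\alpha_g(c))\big)$$
is surjective. It is equivariant for right translation. By complete reducibility the equivariant map $W\to\Oc(G)$, $v\mapsto(g\mapsto\langle w,gv\rangle)$, lifts to a map $v\mapsto\sum_jb_j\ten f_j(v)$ with finitely many equivariant $f_j:W\to\Cc_0$. Evaluating at $v=w$ and $g=e$ gives
$$\|w\|^2=\sum_j\Phi(b_jf_j(w))\ .$$
By the Cauchy--Schwarz inequality one of the $f_j$ has the required property.
\end{proof}

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item The action $\alpha$ has no isotropy.
\item The diagonal action on $\A^{\ten n}$ is saturated for some $n$, and hence for all large $n$.
\item The diagonal action on some minimal tensor power of $\A$ is saturated.
\end{enumerate}
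\end{thm}

\begin{proof}
By Prop.~\ref{basic}(3), (2) implies (3).

Assume (3), say for the $n$-th power. Then $\Gamma(\A)=\{0\}$ by (\ref{tens}) and Theorem \ref{hmthm}. Suppose that $e\ne g\in\Fix(\A)$, and let $N$ be the closed subgroup generated by $g$. There is a representation $\pi_0$ of $\A$ with $\pi_0\circ\alpha_h=\pi_0$ for all $h\in N$. Together with a nontrivial character of $N$, the representation $\pi_0^{\ten n}$ is covariant for $N$ and has no invariant vector. This contradicts Prop.~\ref{basic}. So (1) holds.

Now assume (1). We first prove that the action on $\Cc$ is saturated. Suppose it is not, and let $(\pi,U)$ be a covariant representation of $\Cc$ on $\Hi$ without invariant vectors. Choose an irreducible representation $W$ such that $W\ten\Hi$ contains an invariant unit vector $\eta$. Write $\eta=\sum_je_j\ten\eta_j$ with an orthonormal basis $(e_j)$ of $W$, and let $e_{ij}$ be the corresponding matrix units.

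For an equivariant linear map $f:W\to\Cc$ define the positive element
$$y_f=\sum_{i,j}e_{ij}\ten f(e_i)^*f(e_j)\in\End W\ten\Cc\ .$$
The map $W\ten\Hi\to\Hi$, $v\ten\zeta\mapsto\pi(f(v))\zeta$, is equivariant. Hence it annihilates $\eta$, and
$$\langle\eta,y_f\eta\rangle=\Big\|\sum_j\pi(f(e_j))\eta_j\Big\|^2=0\ .$$

So the set of states of $\End W\ten\Cc$ that vanish on all $y_f$ is nonempty. It is convex and weak$^*$ compact. It is also invariant under finite permutations of the tensor factors of $\Cc$, since these commute with $\alpha$. Averaging over the symmetric groups and taking a cluster point, we find a permutation invariant state in this set. Let $\psi$ be an extreme point of the compact convex set of all such permutation invariant states.

Let $s$ be the endomorphism of $\End W\ten\Cc$ that fixes $\End W$ and moves each tensor factor of $\Cc$ one place to the right. Then $\psi\circ s=\psi$. For $a\in\A$ let $a_{(1)}$ be its copy in the first factor of $\Cc$, and put
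$$\varphi(a)=\psi(a_{(1)}),\qquad\psi_a(y)=\psi(a_{(1)}s(y))\ .$$
If $0\le a\le1$, then $\psi_a$ and $\psi_{1-a}$ are positive and permutation invariant, and their sum is $\psi$. In particular they vanish on all $y_f$. Since $\psi$ is extreme, $\psi_a=\varphi(a)\psi$. Iterating this identity we obtain $\psi=\sigma\ten\Phi$, where $\sigma$ is a state of $\End W$ and $\Phi$ is the product state of $\varphi$.

The state $\sigma$ dominates a positive multiple of the vector state of some unit vector $w\in W$. From $\psi(y_f)=0$ we get $\Phi(f(w)^*f(w))=0$ for every $f$. This contradicts Prop.~\ref{multiplet}. Thus the action on $\Cc$ is saturated.

It remains to descend to a finite tensor power. By Theorem \ref{hmthm} there is a finite set $F$ such that every covariant representation of $\A$ contains a member of $F$. The same then holds for every $\A^{\ten n}$. Put $p_F=\sum_{W\in F}p_W$. Since $p$ generates $\Cc\times_\alpha G$ as an ideal, there are $n$ and finitely many $a_j,b_j\in\A^{\ten n}$ with
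$$\Big\|p_F-\sum_ja_jpb_j\Big\|<1\ .$$
This inequality holds in the subalgebra $\A^{\ten n}\times_\alpha G$. A covariant representation of $\A^{\ten n}$ annihilating $p$ would annihilate $p_F$, which is impossible. This proves (2).
\end{proof}

\section{Asymptotically abelian actions}\label{asab}

Let $\B$ be a second unital $C^*$-algebra with an action $\beta$ of $G$. A sequence of equivariant homomorphisms $\theta_k:\B\to\A$ is called asymptotically central if $\|[\theta_k(b),a]\|\to0$ for all $a\in\A$ and $b\in\B$.

\begin{ddd}
The action $\alpha$ is asymptotically abelian if there is an asymptotically central sequence of equivariant homomorphisms $\A\to\A$.
\end{ddd}

An asymptotically central sequence carries all tensor powers of $\B$ into $\A$, in the following sense. For $\kk=(k_1,\dots,k_n)$ define an equivariant linear map on the algebraic tensor power $\B^{\odot n}$ by
$$\theta_\kk(b_1\ten\dots\ten b_n)=\theta_{k_1}(b_1)\cdots\theta_{k_n}(b_n)\ .$$
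Let $\lim_\U$ denote the iterated limit $\lim_{k_1}\cdots\lim_{k_n}$ along a free ultrafilter. It is the limit along an ultrafilter $\U$ on the set of all $\kk$. For $i\ne j$ the commutators of $\theta_{k_i}(b)$ and $\theta_{k_j}(b')$ vanish in this limit. Therefore $c\mapsto(\theta_\kk(c))_\kk$ is a unital $*$-homomorphism from $\B^{\odot n}$ to the ultrapower $\A_\U$, and its image commutes with $\A$. In particular
\begin{align}\label{maxnorm}
{\textstyle\lim_\U}\|\theta_\kk(c)\|\le\|c\|_{\max}\ .
\end{align}
By equicontinuity these limit relations hold uniformly when the elements of $\A$ range over a compact set and the elements of $\B^{\odot n}$ over a bounded subset of a finite dimensional subspace.

\begin{prop}\label{separate}
Assume that $\beta$ has no isotropy and that there is an asymptotically central sequence $\theta_k:\B\to\A$. Then every closed ideal of $\A\times_\alpha G$ is of the form $I\times_\alpha G$ for an invariant closed ideal $I$ of $\A$.
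\end{prop}

\begin{proof}
A proper closed ideal $J$ is the kernel of the integrated form of a covariant representation $(\pi,U)$. The ideal $I=\ker\pi$ is invariant, and $I\times_\alpha G\subset J$. Since $J\cap C(G,\A)$ is dense in $J$, it suffices to show that every $x\in J\cap C(G,\A)$ takes its values in $I$.

By Theorem \ref{main} some $\B^{\ten n}$ is saturated, and hence principal. Let $u\in C(G)$ and $\ve>0$. There are finitely many $G$-finite elements $b_j,c_j\in\B^{\odot n}$ with
$$\Big\|\sum_jb_j\beta_g(c_j)-u(g)1\Big\|_{\max}<\ve\qquad\mbox{for all }g\in G\ .$$
The element $\sum_j\theta_\kk(b_j)\,x\,\theta_\kk(c_j)$ lies in $J$. It is the function
$$x_\kk(g)=\sum_j\theta_\kk(b_j)\,x(g)\,\theta_\kk(\beta_g(c_j))\ .$$
Along $\U$ it is asymptotic, uniformly in $g$, to $x(g)\,\theta_\kk(\sum_jb_j\beta_g(c_j))$. By (\ref{maxnorm}),
$${\textstyle\lim_\U}\,\sup_g\|x_\kk(g)-u(g)x(g)\|\le\ve\|x\|_\infty\ .$$
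Since $\ve$ was arbitrary, $\int_Gu(g)\pi(x(g))U_g\,dg=0$. This holds for every $u\in C(G)$, so $\pi(x(g))=0$ for all $g$.
\end{proof}

\begin{thm}\label{asthm}
For an asymptotically abelian action $\alpha$ the following are equivalent:
\begin{enumerate}
\item The action has no isotropy.
\item Every closed ideal of $\A\times_\alpha G$ is of the form $I\times_\alpha G$.
\item The action is saturated.
\item Its restrictions to $T$ and to all subgroups of prime order are saturated.
\end{enumerate}
\end{thm}

\begin{proof}
By Prop.~\ref{separate}, (1) implies (2). If $I\ne\A$, then $p$ has nonzero image in $(\A/I)\times_\alpha G$. So under (2) the ideal generated by $p$ is the whole crossed product, which is (3). By Prop.~\ref{basic}, (3) implies (4). Finally, assume (4). Theorem \ref{main}, applied to the subgroups in question, shows that $\Gamma(\A)\cap\tl=\{0\}$ and that $\Fix(\A)$ contains no element of prime order. This gives (1).
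\end{proof}

\begin{thm}\label{simple}
Let $\A$ be simple and let $\alpha$ be faithful and asymptotically abelian. The following are equivalent:
\begin{enumerate}
\item No $\xi\ne0$ has a ground state.
\item The crossed product $\A\times_\alpha G$ is simple.
\item The fixed point algebra $\A^\alpha$ is simple.
\item The algebra of $T$-invariant elements of $\A$ is simple.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\Fix(\A)=\{e\}$, so (1) implies (2) by Theorem \ref{asthm}. Since $\A^\alpha$ is isomorphic to the corner $p(\A\times_\alpha G)p$, (2) implies (3).

Assume (3), and suppose that some $\xi\ne0$ has a ground state. Let $\pi$ be its GNS representation and $H\ge0$ the generator of the flow. The nonzero space $\ker H$ is invariant under $\pi(\A^\alpha)$. By simplicity the representation of $\A^\alpha$ on $\ker H$ is isometric.

Since $\alpha$ is faithful, $D_\xi$ has a nonzero eigenvalue. Taking adjoints if necessary, we find a lowering element $a_1$. Extend it to a basis $a_1,\dots,a_n$ of a finite dimensional $G$-invariant subspace of $\A$, and put
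$$c=\sum_{\tau\in S_n}\sgn(\tau)\,a_{\tau(1)}\ten\dots\ten a_{\tau(n)}\in\A^{\odot n}\ .$$
This element is nonzero and transforms under $G$ by a character. Hence $\theta_\kk(c)^*\theta_\kk(c)\in\A^\alpha$, and
$$\|\theta_\kk(c)\|=\|\pi(\theta_\kk(c))|_{\ker H}\|\ .$$

Each summand of $\theta_\kk(c)$ contains a factor $\theta_{k_j}(a_1)$. This factor is lowering, so it annihilates $\ker H$. It can be moved to the right with an error that tends to zero along $\U$. Thus $\lim_\U\|\theta_\kk(c)\|=0$, and $c$ lies in the kernel of the unital homomorphism $\A^{\odot n}\to\A_\U$. But $\A$ is a simple ring whose centre consists of the scalars, so $\A^{\odot n}$ is a simple ring as well. This contradiction proves (1).

The equivalence of (1) and (3), applied to $T$, shows that (1) is equivalent to (4).
\end{proof}

\section{The relation to equivariant $K$-theory}\label{kth}

For actions on spaces, equivariant $K$-theory detects isotropy \cite{as}. This was the starting point of \cite{ph}. Under a finiteness assumption it also detects ground states.

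For a weight $\mu$ let $p_\mu\in\A\times_\alpha T$ be the corresponding projection. The classes $[p_\mu]$ span the submodule $R(T)[1]$ of $K_0^T(\A)\cong K_0(\A\times_\alpha T)$.

\begin{prop}
Assume that the unitalization of every quotient of $\A\times_\alpha T$ is stably finite.
\begin{enumerate}
\item Suppose that $\sum_{\mu\in S}n_\mu[p_\mu]=0$, where $S$ is a nonempty finite set of weights and the $n_\mu$ are nonzero integers. If $\xi\in\Gamma(\A)\cap\tl$, then $\mu\mapsto\langle\mu,\xi\rangle$ attains its maximum on $S$ at least twice.
\item If the abelian group $R(T)[1]$ has finite rank, then the action of $G$ is stably saturated.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the maximum is attained only at $\lambda\in S$. Let $Q$ be the image of $\A\times_\alpha T$ in the representation of Prop.~\ref{halfspace}. The image $q$ of $p_\lambda$ is nonzero, while the other $p_\mu$, $\mu\in S$, are mapped to zero. So $n_\lambda[q]=0$ in $K_0(Q)$. This contradicts stable finiteness and proves (1).

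For (2) let $0\ne\xi\in\tl$, and choose a weight $\nu$ with $\langle\nu,\xi\rangle\ne0$. The classes $[p_{k\nu}]$, $k\in{\mathbb Z}$, satisfy a nontrivial linear relation, and the numbers $\langle k\nu,\xi\rangle$ are distinct. By (1) we have $\xi\notin\Gamma(\A)$. Now apply Theorem \ref{hmthm}.
\end{proof}

The finiteness assumption holds, for example, if $\A$ is commutative or if $\A\times_\alpha T$ is an AF algebra. It cannot be dropped: the trivial action on the Cuntz algebra $\Oc_2$ has ground states for all $\xi$ and vanishing equivariant $K$-theory.

\section{Examples}

\subsection{Compact spaces}
Let $\A=C(X)$. Then $\Fix(\A)$ is the union of the stabilizers. For an invariant measure the spectrum of the generator of a flow is symmetric, so the ground states for $\xi$ are the probability measures on the fixed point set of the flow. Hence $\Gamma(\A)$ is the union of the Lie algebras of the stabilizers. Theorem \ref{hmthm} says that stably saturated means locally free. The action is asymptotically abelian with $\theta_k={\rm id}$, and Theorem \ref{asthm} is the classical characterization of free actions.

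\subsection{Infinite tensor powers}
Let $G$ act faithfully on a simple unital $C^*$-algebra $\B$, and let $\A$ be its infinite minimal tensor power. Then $\A$ is simple, the shifts make the action asymptotically abelian, and $\Gamma(\A)=\Gamma(\B)$. By Theorem \ref{simple}, $\A^\alpha$ is simple if and only if $\Gamma(\B)=\{0\}$.

For a matrix algebra $\B$ every $\xi$ has a ground state. So $\A^\alpha$ is not simple if $\dim G>0$, as is well known for the gauge invariant CAR algebra. In contrast, let a closed subgroup $G\subset SU(n)$ act on $\B=\Oc_n$ through its defining representation on the span of the generators. For every $\xi\ne0$ this span contains a lowering isometry, which excludes ground states. So in this case $\A^\alpha$ is simple.

\subsection{Circles do not suffice}
Let $G$ be the two-torus and let $\xi\in\tl$ have irrational slope. Index the generators of $\Oc_\infty$ by the weights $\mu$ with $\langle\mu,\xi\rangle>0$, and let $s_\mu$ have weight $\mu$. The Fock vacuum is a ground state for $\xi$. If $\xi'$ is not a nonnegative multiple of $\xi$, then some $s_\mu$ is lowering for $\xi'$. Hence $\Gamma(\Oc_\infty)$ is the ray spanned by $\xi$.

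This ray meets the Lie algebra of a proper closed subgroup only in $0$. On the infinite tensor power every proper closed subgroup therefore acts with simple crossed product, while the action of the torus is not even stably saturated. Unlike in the commutative case, one-parameter subgroups that are not closed have to be taken into account.

\subsection{Saturation is not detected by subgroups}\label{nodetect}
Let $\dim G>0$, and let $\Hi\subset L^2(G)$ be the orthogonal complement of the constants, with the left regular representation. Let $\A$ be generated by the compact operators on $\Hi$ and the compressions of multiplication operators by continuous functions. There is an equivariant exact sequence
$$0\to K(\Hi)\to\A\to C(G)\to0\ .$$
The representation on $\Hi$ has no invariant vector, so the action is not saturated.

Let $N$ be a closed subgroup. A covariant representation of $(\A,N)$ either factors through $C(G)$, on which $N$ acts freely, or it contains $\Hi\ten\Hi'$ for some representation $\Hi'$ of $N$. If $N\ne G$, then $\Hi$ contains every irreducible representation of $N$, including the trivial one. So there is always an invariant vector, and the restriction to $N$ is saturated.

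If $N=G$, then $\Hi\ten\Hi'$ has an invariant vector unless $G$ acts trivially on $\Hi'$. In that case it contains every nontrivial irreducible representation. So the action is stably saturated, and it has no isotropy. This shows that the stabilizations in Theorems \ref{hmthm} and \ref{main} cannot be omitted.

\end{document}
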